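\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\bar\rho}
\newcommand{\bth}{\bar\theta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Degenerate compressible Navier--Stokes equations]{A short proof of local-in-time well-posedness for the 2D full compressible Navier--Stokes equations with degenerate viscosities and heat conductivity}
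\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous heat-conducting gas in $\R^2$ whose density vanishes at infinity and whose transport coefficients are proportional to a power $\theta^\nu$ of the temperature. Cao and Jiang obtained local regular solutions of this problem through a long hierarchy of singular-weighted energy estimates. We give a short proof of their theorem, with one hypothesis removed. Smoothing the initial density at the local diffusion length yields a reference state. Relative to this state the equations are a transport equation coupled to a uniformly parabolic system in one scale of Hilbert spaces, and a single contraction solves them.
\end{abstract}
\maketitle

\section{Introduction}

The density $\rho$, velocity $u$ and absolute temperature $\theta$ of a viscous heat-conducting gas in the plane obey
\begin{equation}\label{fcns}
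\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T,\\
&(\rho\mathcal E)_t+\dv(\rho\mathcal Eu+Pu)=\dv(\mathbb Tu)+\dv(\kappa\nabla\theta),
\end{aligned}\right.
\end{equation}
where $\mathcal E=c_v\theta+\frac12|u|^2$. The pressure $P$ and the entropy $S$ are determined by
\[
P=R\rho\theta=Ae^{S/c_v}\rho^\gamma,\qquad c_v=R/(\gamma-1),
\]
with constants $A,R>0$ and $\gamma>1$. For a $2\times2$ matrix $M$ put
\[
Q(M)=\alpha(M+M^\top)+\beta(\tr M)\mathbb I_2,\qquad H(M)=Q(M):M.
\]
As suggested by kinetic theory, we take $\mathbb T=\theta^\nu Q(\nabla u)$ and $\kappa=\hbar\theta^\nu$, where $\hbar,\nu>0$ and $(\nabla u)_{ij}=\partial_ju_i$.

Away from vacuum the local theory is classical; see Nash \cite{Nash} and Kawashima \cite{Kaw}. For constant coefficients, Cho and Kim \cite{CK} allowed vacuum under compatibility conditions. Li and Xin \cite{LX} used singularly weighted estimates to show that the entropy stays bounded if the density decays slowly enough.

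When the viscosities degenerate, the dissipation vanishes with the density as well. For isentropic flow, local solutions with far-field vacuum were constructed by Li, Pan and Zhu \cite{LPZ} and by Xin and Zhu \cite{XZ}; see \cite{LLY} for exterior domains. Duan, Xin and Zhu treated the full system in $\R^3$, first without and then with heat conduction \cite{DXZ1,DXZ2}. The planar result is due to Cao and Jiang \cite{CJ}, whose proof is the only one we know. They lift the density away from zero, estimate a linearized problem derivative by derivative with individually chosen weights, and pass to two successive limits.

Our proof needs neither the approximation nor the hierarchy of estimates. The closest work in method is that of Gu, Huang and Lei \cite{GHL} on the barotropic Navier--Stokes--Korteweg system. They perturb a smooth density profile, measure derivatives on the diffusion scale, and subtract the far-field acceleration from the velocity. We use all three devices. In \cite{GHL} an algebraically decaying profile is part of the hypotheses and capillarity makes the density equation parabolic. Here the profile has to be built from the data, and the density is only transported. The general principle that a conformal change of metric can make a singular operator uniformly parabolic is developed by Amann \cite{Am}. No theorem of these papers is used below.

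Write $\dot f=f_t+u\cdot\nabla f$. For $\rho>0$, system \eqref{fcns} is equivalent to
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dot\rho+\rho\dv u=0,\\
&\rho\dot u+\nabla P=\dv\big(\theta^\nu Q(\nabla u)\big),\\
&\rho\theta\dot S=\theta^\nu H(\nabla u)+\hbar\dv(\theta^\nu\nabla\theta),
\end{aligned}\right.
\end{equation}
in which $\theta=AR^{-1}\rho^{\gamma-1}e^{S/c_v}$ and $\rho\theta\dot S=c_v\rho\dot\theta+P\dv u$. Given a constant $\bar S$, we prescribe
\begin{equation}\label{data}
(\rho,u,S)|_{t=0}=(\rho_0,u_0,S_0),\qquad (\rho,u,S)\to(0,0,\bar S)\quad\text{as }|x|\to\infty.
\end{equation}

We write $|f|_p$ for the $L^p(\R^2)$ norm, and set $D^k=\{f\in L^1_\loc:\nabla^kf\in L^2\}$ and $C_TY=C([0,T];Y)$. The spaces $L^p_TY$ and $H^1_TY$ are defined likewise. The relation $f\sim g$ means $C^{-1}g\le f\le Cg$. Finally,
\begin{gather*}
\delta=(\gamma-1)\nu,\qquad Lu=-\alpha\Delta u-(\alpha+\beta)\nabla\dv u,\\
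\phi=\rho^{\gamma-1},\qquad h=\rho^{\delta-1},\qquad l=e^{S/c_v},\qquad \bar l=e^{\bar S/c_v}.
\end{gather*}

\begin{definition}[\cite{CJ}]\label{def}
A distributional solution of \eqref{sys}--\eqref{data} on $[0,T]\times\R^2$ is \emph{strong} if the equations hold almost everywhere. It is \emph{regular} if, for some $p,q\in(2,\infty)$,
\begin{enumerate}
\item $\rho>0$, $\phi\in C_T(L^p\cap D^1\cap D^3)$, $\nabla h\in C_T(L^q\cap D^1)$, $h^{1/2}\nabla^3h\in C_TL^2$;
\item $u\in C_TH^3\cap L^2_TH^4$, $h\nabla u\in C_TL^2$, $h^{3/2}\nabla^2u\in L^\infty_TH^1$, $h\nabla^4u\in L^2_TL^2$;
\item $S-\bar S\in C_TH^3$, $l-\bar l\in C_TH^3$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let
\begin{equation}\label{par}
\gamma>1,\qquad 0<\delta<1,\qquad\gamma+\delta\le2,\qquad\alpha>0,\qquad\alpha+\beta\ge0.
\end{equation}
Suppose that, for some $p,q\in(2,\infty)$,
\begin{equation}\label{hyp}
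\begin{gathered}
\rho_0>0,\quad\phi_0\in L^p\cap D^1\cap D^3,\quad\nabla h_0\in L^q\cap D^1,\quad h_0^{1/2}\nabla^3h_0\in L^2,\\
\nabla h_0^{1/2}\in L^4,\quad u_0\in H^3,\quad S_0-\bar S\in H^3,
\end{gathered}
\end{equation}
and that the following compatibility conditions hold:
\begin{equation}\label{comp}
\begin{gathered}
h_0^{1/2}u_0,\quad h_0\nabla u_0,\quad h_0^{3/2}Lu_0,\quad h_0^{1/2}\nabla(h_0^{3/2}Lu_0)\in L^2,\\
h_0^{1/2}\nabla l_0,\quad h_0\Delta l_0,\quad h_0^{1/2}\nabla(h_0\Delta l_0)\in L^2.
\end{gathered}
\end{equation}
Then for some $T>0$ problem \eqref{sys}--\eqref{data} has a solution on $[0,T]\times\R^2$ which is both strong and regular, and which satisfies
\begin{gather}
\begin{gathered}
\nabla h\in C_T(L^q\cap D^1\cap D^2),\quad\nabla h_t\in C_TH^1,\quad\nabla h_{tt}\in L^2_TL^2,\\
\phi_t\in C_TH^2,\quad\phi_{tt}\in C_TL^2\cap L^2_TD^1;
\end{gathered}\label{Rrho}\\[6pt]
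\begin{gathered}
u_t\in C_TH^1\cap L^2_TD^2,\quad\sqrt t\,u_t\in L^\infty_TD^2\cap L^2_TD^3,\\
\sqrt t\,u_{tt}\in L^\infty_TL^2\cap L^2_TD^1,\quad(h\nabla u_t,\ \sqrt t\,h\nabla^2u_t)\in L^\infty_TL^2,\\
(h\nabla^2u_t,\ u_{tt},\ \sqrt t\,h\nabla^3u_t,\ \sqrt t\,h^{1/2}\nabla u_{tt})\in L^2_TL^2;
\end{gathered}\label{Ru}\\[6pt]
\begin{gathered}
(S-\bar S,\ h^{1/2}\nabla S,\ h\nabla^2S,\ h\nabla^3S)\in L^\infty_TL^2,\\
S_t\in C_TH^1\cap L^2_TD^2,\quad h^{1/2}S_t\in L^\infty_TD^1\cap L^2_TD^2,\\
\sqrt t\,(h^{1/2}\nabla^2S_t,\ h^{-1/4}S_{tt})\in L^\infty_TL^2,\quad(S_{tt},\ \sqrt t\,h^{1/4}\nabla S_{tt})\in L^2_TL^2.
\end{gathered}\label{RS}
\end{gather}
It is unique among regular solutions, and also among strong solutions satisfying \eqref{Rrho}--\eqref{RS}. On $(0,T]\times\R^2$ it solves \eqref{sys} and \eqref{fcns} classically: $\rho,u,S,\theta$ are $C^1$, and $\nabla^2u,\nabla^2\theta$ are continuous.
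\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CJ} without the hypothesis $\nabla\rho_0^{(2\gamma+\delta-3)/2}\in L^2$. For example, the data
\[
\rho_0=(1+|x|^2)^{-k},\qquad\frac1{p(\gamma-1)}<k<\frac{1-2/q}{2(1-\delta)},\qquad u_0,\ S_0-\bar S\in C^3_c
\]
are now admissible throughout \eqref{par}. The omitted hypothesis excludes them when $2\gamma+\delta<3$.
\end{remark}

\begin{remark}
In \cite[Theorem 1.1]{CJ} the weight under the gradient in the fourth condition of \eqref{comp} is printed with the opposite exponent. We follow Theorem 3.1 of that paper and its proof, where the weight is $h_0^{3/2}$. The printed version is a misprint: it already follows from \eqref{hyp}, and does not give the property $h_0^{3/2}\nabla^2u_0\in H^1$ that Definition \ref{def} forces.
\end{remark}

\begin{remark}\label{cl}
In \cite{CJ} the last term of \eqref{sys} is expanded by the product rule. Second derivatives then occur in the combination $\phi\Delta l+l\Delta\phi=RA^{-1}\Delta\theta-2\nabla\phi\cdot\nabla l$, which is continuous for $t>0$. This is the sense in which the expanded equation holds classically; compare the discussion in \cite{DXZ2}. One cannot ask in general that $\phi$ and $l$ be separately $C^2$ in $x$. By Remark \ref{C2}, this happens exactly when $\rho_0\in C^2$.
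\end{remark}

Section 2 recalls standard tools. Section 3 constructs the reference state and rewrites the system. The linear problems are solved in \S4, and the iteration is estimated in \S5. Section 6 completes the proof.

\section{Preliminaries}

We use the planar embeddings $H^1\subset L^q$ and $W^{1,q}\subset L^\infty$ for $2<q<\infty$, and Agmon's inequality $|f|_\infty^2\le C|f|_2\|f\|_{H^2}$. We also use that a Lipschitz function in $L^p$, $p<\infty$, tends to zero at infinity.

The first lemma is the partition of unity associated with a slowly varying metric.

\begin{lemma}[{\cite[Theorem 1.4.10]{Hor}}]\label{pu}
Let $s:\R^2\to(0,\infty)$ be Lipschitz. There are $\epsilon>0$ and a locally finite cover of $\R^2$ by discs $B_i=B(x_i,\epsilon s(x_i))$, with bounded overlap and with $s\sim s(x_i)$ on $B_i$. There are $\psi_i\in C_c^\infty(B_i)$ with $\sum_i\psi_i=1$ and $|\nabla^j\psi_i|\le C_js^{-j}$ for all $j\ge0$. The constants do not depend on $i$.
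\end{lemma}

The second concerns the transport equation
\begin{equation}\label{tr}
r_t+u\cdot\nabla r=g,\qquad r(0)=r_0.
\end{equation}
See \cite[Theorem 3.19]{BCD} for existence. The estimate follows by integration along characteristics.

\begin{lemma}\label{tr0}
Let $u\in C_TH^3$. If $r_0\in H^3$ and $g\in L^1_TH^3$, then \eqref{tr} has a unique solution in $C_TH^3$. Any solution $r\in C_TL^2$ with $g\in L^1_TL^2$ satisfies
\[
|r(t)|_2\le|r_0|_2+\int_0^t\big(|g|_2+\tfrac12|\dv u|_\infty|r|_2\big)\,dt'.
\]
\end{lemma}

The third is a familiar consequence of the spectral theorem.

\begin{lemma}\label{spec}
Let $\cA\ge c>0$ be self-adjoint on a Hilbert space. Let $V^m$ be the domain of $\cA^{m/2}$, with norm $\|\cA^{m/2}\cdot\|$. For $y_0\in V^{m+1}$ and $g\in L^2_TV^m$, the problem $y_t+\cA y=g$, $y(0)=y_0$, has a unique solution in $C_TV^{m+1}\cap L^2_TV^{m+2}\cap H^1_TV^m$, and
\[
\|y(t)\|_{V^{m+1}}^2+\int_0^t\big(\|y\|_{V^{m+2}}^2+\|y_t\|_{V^m}^2\big)\,dt'=\|y_0\|_{V^{m+1}}^2+\int_0^t\|g\|_{V^m}^2\,dt'.
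\]
\end{lemma}

\begin{proof}
On the spectral subspace $\{\cA\le n\}$ the problem is an ordinary differential equation, and the identity is the expansion of $\|y_t+\cA y\|_{V^m}^2$. Applied to differences, it shows that these solutions converge as $n\to\infty$. Projecting onto the same subspaces gives uniqueness.
\end{proof}

\section{Reformulation and main strategy}

From now on \eqref{par}--\eqref{comp} are assumed, and constants may depend on the parameters and the data. Put $\varkappa=(1-\delta)/2$.

\subsection{Reformulation}

We first smooth $\log\rho_0$ at the diffusion length $h_0^{1/2}=\rho_0^{-\varkappa}$.

\begin{lemma}\label{ref}
There is a bounded smooth function $\br>0$, with $\br\sim\rho_0$ and $\nabla\br^{\gamma-1}\in L^2$, such that
\[
\sigma=\br^{-\varkappa},\qquad\D=\sigma\nabla,\qquad b=\D\log\br,\qquad r_0=\log(\rho_0/\br)
\]
satisfy
\[
b\in L^4\cap L^\infty,\qquad\D^jb\in L^2\cap L^\infty\quad(j\ge1),\qquad\sigma^j\nabla^jr_0\in L^2\quad(0\le j\le3).
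\]
\end{lemma}

\begin{proof}
Since $\phi_0\in L^p$ and $\nabla\phi_0\in H^2\subset L^\infty$, the density $\rho_0$ is bounded. Thus $s:=h_0^{1/2}\ge c>0$ and $\nabla^2h_0\in H^1$. It follows that $\nabla h_0\in W^{1,q}\subset L^\infty$, and so $\nabla s\in L^4\cap L^\infty$. For $\ell=\log\rho_0=(\delta-1)^{-1}\log h_0$ the chain rule gives
\begin{gather*}
s|\nabla\ell|\le C|\nabla s|\in L^4,\qquad s^2|\nabla^2\ell|\le C\big(|\nabla^2h_0|+|\nabla s|^2\big)\in L^2,\\
s^3|\nabla^3\ell|\le C\big(s|\nabla^3h_0|+|\nabla s||\nabla^2h_0|+|\nabla s|^3\big)\in L^2.
\end{gather*}
Take $B_i,\psi_i$ from Lemma \ref{pu}. Let $\pi_i$ be the affine function for which $e_i=\ell-\pi_i$ and $\nabla e_i$ have mean zero on $B_i$. By Poincar\'e's inequality and bounded overlap,
\begin{equation}\label{poi}
\sum_i\sum_{j=0}^3\int_{B_i}|s^j\nabla^je_i|^2\le C\big(|s^2\nabla^2\ell|_2^2+|s^3\nabla^3\ell|_2^2\big)<\infty.
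\end{equation}
Define $\log\br=\sum_i\psi_i\pi_i$. Then $r_0=\sum_i\psi_ie_i$, and \eqref{poi} gives $s^j\nabla^jr_0\in L^2$ for $j\le3$. In particular $r_0\in H^3\subset L^\infty$. Hence $\br\sim\rho_0$, $\sigma\sim s$, and $\nabla\br^{\gamma-1}=\nabla(\phi_0e^{(1-\gamma)r_0})\in L^2$.

Set $g_j=s^j\nabla^j\log\br$. Since $\pi_i$ is affine, Leibniz' formula for $\nabla^j\log\br$ contains only terms $\nabla^j\psi_i\,\pi_i$ and $\nabla^{j-1}\psi_i\otimes\nabla\pi_i$. For $j\ge2$ the sums $\sum_i\nabla^j\psi_i$ and $\sum_i\nabla^{j-1}\psi_i$ vanish, so $\pi_i$ may be replaced by $-e_i$ in these terms. Therefore
\[
|g_j|\le C_j\sum_i\mathbf 1_{B_i}\big(|e_i|+s|\nabla e_i|\big)\in L^2\qquad(j\ge2).
\]
Moreover $|\nabla g_j|\le C_j(|g_j|+|g_{j+1}|)$. Thus $g_j\in H^1\subset L^4$ for $j\ge2$. Also $g_1=s\nabla\ell-s\nabla r_0\in L^4$, because $s\nabla r_0\in H^1$. The same inequality now gives $g_j\in W^{1,4}\subset L^\infty$ for all $j\ge1$.

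Finally, $\nabla\sigma=-\varkappa b$. By induction, $\D^jb$ is a linear combination of products of the tensors $\sigma^k\nabla^k\log\br$, $k\ge1$, whose orders $k$ add up to $j+1$. For $j\ge1$ every such product lies in $L^2\cap L^\infty$.
\end{proof}

We work in the Hilbert spaces
\[
X^m=\Big\{f:\ \|f\|_m^2:=\sum_{j=0}^m|\D^jf|_2^2<\infty\Big\},\qquad X^\infty=\bigcap_mX^m.
\]
Let $\cB$ be the algebra of smooth functions $c$ with $\D^jc\in L^\infty$ for all $j\ge0$. By Lemma \ref{ref} and the identity $\D\br^\lambda=\lambda\br^\lambda b$,
\begin{equation}\label{coef}
b\in\cB,\qquad\br^\lambda\in\cB\quad(\lambda\ge0),\qquad b\otimes b\in X^\infty,\qquad\D b\in X^\infty.
\end{equation}
We say that an operator has \emph{order $k$} if it is a linear combination, with coefficients in $\cB$, of products of at most $k$ of the $\D_i$. Such an operator maps $X^{m+k}$ boundedly to $X^m$.

\begin{lemma}\label{calc}
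\begin{enumerate}
\item For $\lambda\in\R$, the operator $f\mapsto\sigma^{j-\lambda}\nabla^j(\sigma^\lambda f)-\D^jf$ has order $j-1$, and $[\D_i,\D_k]$ has order one. Consequently
\begin{equation}\label{eqv}
\|\sigma^\lambda f\|_m\sim\sum_{j=0}^m|\sigma^{\lambda+j}\nabla^jf|_2,\qquad X^m\subset H^m.
\end{equation}
\item Let $\chi\in C_c^\infty$ equal one near the origin, and put $\chi_n=\chi(\cdot/n)$. Then each $\D^j\chi_n$ is bounded uniformly in $n\ge1$, and $\chi_nf\to f$ in $X^m$ for $f\in X^m$. In particular $C_c^\infty$ is dense in $X^m$.
\item For $0\le m\le3$,
\begin{equation}\label{prod}
\|fg\|_m\le C\|f\|_{\max\{m,2\}}\|g\|_m.
\end{equation}
If $\Phi\in C^\infty(\R)$ and $\Phi(0)=0$, then $f\mapsto\Phi(f)$ maps $X^m$ to itself for $m=2,3$, and is Lipschitz on bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\sigma\ge c>0$ and the identities
\[
\sigma^{1-\lambda}\partial_i(\sigma^\lambda f)=(\D_i-\lambda\varkappa b_i)f,\qquad[\D_i,\D_k]=\varkappa(b_k\D_i-b_i\D_k).
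\]
For (2), note that $\sigma$ is Lipschitz, so that $\sigma\le Cn$ on the support of $\chi_n$. For \eqref{prod}, apply Leibniz' rule for $\D$ and estimate each term in $L^\infty\times L^2$, $L^4\times L^4$ or $L^2\times L^\infty$, using $X^2\subset L^\infty$ and $X^1\subset L^4$. The chain rule shows in the same way that $\Phi$ preserves bounded sets. The Lipschitz bound then follows from $\Phi(f)-\Phi(g)=(f-g)\int_0^1\Phi'(g+\lambda(f-g))\,d\lambda$.
\end{proof}

The reference temperature is the one with entropy $\bar S$, and the reference velocity is the one generated by the pressure force:
\[
\bth=AR^{-1}\bar l\,\br^{\gamma-1},\qquad\bar u=-t\,\br^{-1}\nabla(R\br\bth)=-t\gamma R\,\sigma^{-1}\bth b.
\]
The field $\bar u_t$ is a constant multiple of $\nabla\br^{\gamma-1}\in L^2$. Its derivatives contain a factor $b\otimes b$ or a derivative of $b$, so \eqref{coef} gives
\begin{equation}\label{ubar}
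\bar u_t\in X^\infty,\qquad\sigma^2\nabla\bar u_t\in X^\infty.
\end{equation}
Our unknowns are
\[
r=\log(\rho/\br),\qquad w=\sigma(u-\bar u),\qquad\tau=\log(\theta/\bth),\qquad z=(w,\tau),\qquad U=(r,z).
\]
With $a_*=(A\bar l/R)^\nu$, introduce also
\begin{equation}\label{aux}
\begin{aligned}
W&=\sigma u=w-t\gamma R\bth b,&\qquad M&=\sigma^2\nabla u=\D w+\varkappa w\otimes b+t\sigma^2\nabla\bar u_t,\\
G&=\D\log\theta=\D\tau+(\gamma-1)b,& a&=a(U)=\frac{\theta^\nu}{\rho\sigma^2}=a_*e^{\nu\tau-r}.
\end{aligned}
\end{equation}
Multiply the second equation of \eqref{sys} by $\sigma/\rho$ and the third by $1/(\rho\theta)$. Since $2\varkappa+\delta=1$, they become
\begin{equation}\label{expl}
\begin{aligned}
w_t={}&a\big(\D\cdot Q(M)+Q(M)(b+\nu\D\tau)\big)-\sigma^{-2}MW\\
&-R\bth\big(e^\tau\D(r+\tau)+\gamma(e^\tau-1)b\big),\\
c_v\tau_t={}&\hbar a\big(\D\cdot G+\varkappa b\cdot G+(\nu+1)|G|^2\big)+\sigma^{-2}\bth^{-1}ae^{-\tau}H(M)\\
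&-\sigma^{-2}(c_vW\cdot G+R\tr M).
\end{aligned}
\end{equation}
The coefficient $\sigma^{-2}\bth^{-1}$ is a constant multiple of $\br^{\,2-\gamma-\delta}$. It belongs to $\cB$ because $\gamma+\delta\le2$. Set
\[
\mathbb L=\operatorname{diag}(L,-\hbar c_v^{-1}\Delta),\qquad\cL z=z+\sigma\mathbb L(\sigma z).
\]
By Lemma \ref{calc}(1), the second-order terms in the formula for $z_t$ equal $-a\cL z$, up to $a$ times an operator of order one applied to $z$. Thus \eqref{sys} is equivalent to
\begin{equation}\label{new}
\left\{\begin{aligned}
&r_t+u\cdot\nabla r=-\dv u-\sigma^{-1}b\cdot u,\qquad u=\bar u+\sigma^{-1}w,\\
&z_t+a(U)\cL z=F(t,U),
\end{aligned}\right.
\end{equation}
where $F$ is a polynomial in $t$, $U$, $\D U$, $a$ and $e^{\pm\tau}$ with coefficients in $\cB$.

\begin{theorem}\label{red}
For every $U_0=(r_0,z_0)\in X^3$ there are $T\in(0,1]$ and a solution of \eqref{new} with $U(0)=U_0$ such that
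\begin{equation}\label{reg1}
\begin{gathered}
U\in C_TX^3,\qquad r_t\in C_TX^2,\qquad z\in L^2_TX^4\cap C((0,T];X^4),\\
z_t\in C((0,T];X^2),\qquad\sqrt t\,z_t\in L^2_TX^3,
\end{gathered}
\end{equation}
and such that $y=z_t$ satisfies
\begin{equation}\label{reg2}
y\in C_TX^1\cap L^2_TX^2,\quad y_t\in L^2_TL^2,\quad\sqrt t\,y\in L^\infty_TX^2,\quad\sqrt t\,y_t\in L^\infty_TL^2\cap L^2_TX^1.
\end{equation}
\end{theorem}

\subsection{Main strategy}

System \eqref{new} has no singular coefficient, because each derivative carries one factor $\sigma$. In the scale $X^m$ it behaves as the Navier--Stokes system without vacuum does in $H^m$, and \eqref{prod} replaces all weighted interpolation. Using $\tau$ instead of the entropy removes the second derivatives of the density from the parabolic equation. The reference state leaves only errors that contain $b\otimes b$ or a derivative of $b$, and these lie in $X^\infty$. We can therefore follow the usual scheme of boundedness in a high norm and contraction in a lower one \cite{Maj}. The weighted bounds of Theorem \ref{main} are then read off from \eqref{eqv}.

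\section{Linearization}

Fix $U_0\in X^3$ and put $a_0=a(U_0)$. Given $z$, we solve the first equation of \eqref{new} for $r$ with $r(0)=r_0$, and set $U=(r,z)$. We then define $\Psi z=y$ by
\begin{equation}\label{lin}
y_t+a(U)\cL y=F(t,U),\qquad y(0)=z_0.
\end{equation}
This section supplies the linear theory for these two steps.

\begin{lemma}\label{ell}
The operator $\cL$ is symmetric on $X^2\subset L^2$, and $(\cL y,y)_{L^2}\sim\|y\|_1^2$. If $y\in X^1$ and $\cL y\in X^m$ with $m\ge0$, then $y\in X^{m+2}$. Moreover $\cL:X^{m+2}\to X^m$ is an isomorphism.
\end{lemma}

\begin{proof}
The symbol of $\mathbb L$ is symmetric and comparable to $|\xi|^2$, and $\nabla(\sigma y)=\D y-\varkappa y\otimes b$. This proves the first assertion on $C_c^\infty$, hence on $X^2$. By the Lax--Milgram lemma, $\cL y=g$ has a unique solution $y\in X^1$ for each $g\in L^2$, and $\|y\|_1\le C|g|_2$.

For compactly supported $f\in H^2$, Plancherel's theorem gives $|\nabla^2(\sigma^2f)|_2\le C|\mathbb L(\sigma^2f)|_2$. By Lemma \ref{calc}(1), therefore,
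\[
\|f\|_2\le C\big(|\cL f|_2+\|f\|_1\big).
\]
Suppose that $y\in X^{m+1}$ and $\cL y\in X^m$. Interior regularity for $\mathbb L$ gives $y\in H^{m+2}_\loc$, so we may take $f=\chi_n\D^my$. The commutator $[\cL,\chi_n\D^m]$ has order $m+1$, uniformly in $n$. Letting $n\to\infty$, we obtain $\|y\|_{m+2}\le C(\|\cL y\|_m+\|y\|_{m+1})$. Induction on $m$ finishes the proof.
\end{proof}

Let $E^m_T=C_TX^{m+1}\cap L^2_TX^{m+2}\cap H^1_TX^m$, with the sum of the three norms.

\begin{lemma}\label{parab}
There are $\varepsilon_*,C_*>0$, independent of $T$, with the following property. Let $\|a-a_0\|_{C_TX^2}\le\varepsilon_*$ and $m\in\{0,1,2\}$. For $y_0\in X^{m+1}$ and $g\in L^2_TX^m$, the problem $y_t+a\cL y=g$, $y(0)=y_0$, has a unique solution in $E^m_T$, and
\[
\|y\|_{E^m_T}\le C_*\big(\|y_0\|_{m+1}+\|g\|_{L^2_TX^m}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{calc}(3), multiplication by $a_0^{\pm1}$ is bounded on $X^m$. Thus $\cA=a_0\cL$ is an isomorphism from $X^{m+2}$ to $X^m$. In $L^2(a_0^{-1}dx)$, with domain $X^2$, it is symmetric and surjective, hence self-adjoint. Its quadratic form is $(\cL y,y)_{L^2}\sim\|y\|_1^2$. In the notation of Lemma \ref{spec}, we have $V^1=X^1$, $V^2=X^2$, and then $V^{m+2}=\cA^{-1}V^m=X^{m+2}$, with equivalent norms. That lemma settles the case $a=a_0$. In general, \eqref{prod} gives $\|(a-a_0)\cL y\|_{L^2_TX^m}\le C\varepsilon_*\|y\|_{E^m_T}$, and a Neumann series applies.
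\end{proof}

\begin{lemma}\label{trans}
Let $T\le1$ and $\|u\|_{C_TX^3}\le K$. For $m\le3$, any solution $r\in C_TX^m$ of \eqref{tr} satisfies
\[
\|r\|_{C_TX^m}\le C_K\big(\|r_0\|_m+\|g\|_{L^1_TX^m}\big).
\]
If $r_0\in X^3$ and $g\in L^1_TX^3$, there is a unique solution in $C_TX^3$.
\end{lemma}

\begin{proof}
The coefficients of
\[
[\D_i,u\cdot\nabla]=\partial_iu\cdot\D+\varkappa\sigma^{-1}(u\cdot b)\D_i
\]
are bounded by $CK$ in $X^2$. Hence \eqref{prod} gives $|[\D^j,u\cdot\nabla]r|_2\le CK\|r\|_j$ for $j\le3$. Apply the $L^2$ estimate of Lemma \ref{tr0} to $\D^jr$, $j\le m$, and use Gronwall's inequality.

For existence, solve with data $\chi_nr_0$ and $\chi_ng$. These solutions lie in $C_TH^3$ and have compact support, since $u$ is bounded. So they lie in $C_TX^3$, where the estimate makes them a Cauchy sequence.
\end{proof}

\section{Uniform a priori estimates}

\subsection{Initial information}

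\begin{lemma}\label{init}
The data of Theorem \ref{main} give $U_0\in X^3$.
\end{lemma}

\begin{proof}
We have $r_0\in X^3$ by Lemma \ref{ref}. Put $\zeta=(\sigma u_0,l_0-\bar l)$. Since $h_0\sim\sigma^2$, conditions \eqref{hyp}--\eqref{comp} show that $\zeta$, $h_0^{3/2}Lu_0$ and $h_0\Delta l_0$ belong to $X^1$. As $\sigma^2=h_0e^{2\varkappa r_0}$, Lemma \ref{calc}(3) gives $\sigma^3Lu_0,\ \sigma^2\Delta l_0\in X^1$. By Lemma \ref{calc}(1),
\[
\cL\zeta=\big(\sigma^3Lu_0,\,-\hbar c_v^{-1}\sigma^2\Delta l_0\big)+\mathcal P\zeta,
\]
where $\mathcal P$ has order one. Lemma \ref{ell} yields first $\zeta\in X^2$ and then $\zeta\in X^3$. Hence $w_0=\sigma u_0\in X^3$. Since $l_0\sim1$, also $\tau_0=\log(l_0/\bar l)+(\gamma-1)r_0\in X^3$.
\end{proof}

\subsection{Estimates on the nonlinear terms}

\begin{lemma}\label{nonl}
The map $F:[0,1]\times X^3\to X^2$ is continuous. If $\|U\|_3,\|U'\|_3\le K$, then
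\[
\|F(t,U)\|_2\le C_K,\qquad\|F(t,U)-F(t',U')\|_1\le C_K\big(|t-t'|+\|U-U'\|_2\big).
\]
\end{lemma}

\begin{proof}
Set $U=0$ in \eqref{expl}. The pressure terms in the equation for $w$ vanish, $M=t\sigma^2\nabla\bar u_t$, and $W$ and $G$ are multiples of $b$. Every remaining term contains $M$, $\D M$, $\D b$ or two factors $b$. By \eqref{coef} and \eqref{ubar}, $F(t,0)$ is a polynomial in $t$ with coefficients in $X^\infty$.

The difference $F(t,U)-F(t,0)$ is a finite sum of terms $t^kcf_1\cdots f_n$, where $c\in\cB$, $n\ge1$, and each $f_i$ is a component of $U$, $\D U$, $a-a_*$ or $e^{\pm\tau}-1$. By Lemma \ref{calc}(3), each $f_i$ is continuous from $X^3$ to $X^2$ and satisfies
\[
\|f_i(U)\|_2\le C_K,\qquad\|f_i(U)-f_i(U')\|_1\le C_K\|U-U'\|_2.
\]
Now apply \eqref{prod} with $m=2$ and with $m=1$.
\end{proof}

\subsection{Estimates on the iteration}

Put $K=C_*(\|z_0\|_3+1)$ and
\[
\cK_T=\{z\in E^2_T:\ z(0)=z_0,\ \|z\|_{E^2_T}\le K\}.
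\]

\begin{lemma}\label{contr}
For small $T$, the map $\Psi$ sends $\cK_T$ into itself, and
\[
\|\Psi z-\Psi z'\|_{E^1_T}\le\tfrac12\|z-z'\|_{E^1_T}\qquad(z,z'\in\cK_T).
\]
\end{lemma}

\begin{proof}
Here $C$ may depend on $K$, but not on $T\le1$. Let $z\in\cK_T$. By \eqref{ubar}, $u$ is bounded in $C_TX^3\cap L^2_TX^4$. Lemma \ref{trans} and the equation for $r$ give $\|r\|_{C_TX^3}+\|r_t\|_{C_TX^2}\le C$. Hence
\[
\|U-U_0\|_{C_TX^2}\le\sqrt T\,\|U_t\|_{L^2_TX^2}\le C\sqrt T,
\]
and $\|a(U)-a_0\|_{C_TX^2}\le\varepsilon_*$ for small $T$. By Lemmas \ref{parab} and \ref{nonl}, problem \eqref{lin} is solvable, and
\[
\|\Psi z\|_{E^2_T}\le C_*\big(\|z_0\|_3+C\sqrt T\big)\le K
\]
for small $T$.

For $z,z'\in\cK_T$, with $y=\Psi z$ and $y'=\Psi z'$, we have
\begin{align*}
(\partial_t+u\cdot\nabla)(r-r')&=-\dv(u-u')-(u-u')\cdot(\nabla r'+\sigma^{-1}b),\\
(\partial_t+a(U)\cL)(y-y')&=F(t,U)-F(t,U')-\big(a(U)-a(U')\big)\cL y',
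\end{align*}
with zero initial data. The first right side has $X^2$ norm at most $C\|z-z'\|_3$. Lemma \ref{trans} therefore gives $\|U-U'\|_{C_TX^2}\le C\|z-z'\|_{E^1_T}$. The second right side has $X^1$ norm at most $C\|U-U'\|_2$, by Lemma \ref{nonl} and \eqref{prod}. Lemma \ref{parab} with $m=1$ now gives $\|y-y'\|_{E^1_T}\le C\sqrt T\|z-z'\|_{E^1_T}$.
\end{proof}

\section{Local existence and uniqueness in Theorem \ref{main}}

\subsection{Proof of Theorem \ref{red}}

The set $\cK_T$ contains the solution of $z_t+a_0\cL z=0$, $z(0)=z_0$. It is closed in $E^1_T$. Indeed, a limit $z$ belongs to $L^2_TX^4\cap H^1_TX^2$ by weak compactness. Then $z_t+a_0\cL z\in L^2_TX^2$, so $z\in E^2_T$ by Lemma \ref{parab}, and the bound $K$ persists by lower semicontinuity. By Lemma \ref{contr}, $\Psi$ has a fixed point. This gives a solution of \eqref{new} with $z\in E^2_T$, $r\in C_TX^3$ and $r_t\in C_TX^2$.

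Put $y=z_t=F-a\cL z\in C_TX^1\cap L^2_TX^2$. Since $U\in H^1_TX^2$, Lemma \ref{nonl} shows that $t\mapsto F(t,U(t))$ lies in $H^1_TX^1$. Differentiating the equation, we get
\begin{equation}\label{dt}
y_t+a\cL y=\Gamma:=\tfrac{d}{dt}F(t,U)-a_t\cL z,\qquad\|\Gamma\|_1\le C(1+\|y\|_2)\quad\text{for a.e. }t.
\end{equation}
Thus $\Gamma\in L^2_TX^1$ and $y\in E^0_T$. For almost every $t_0$ we have $y(t_0)\in X^2$. Apply Lemma \ref{parab} on $[t_0,T]$, using existence for $m=1$ and uniqueness for $m=0$. It follows that $y\in C((0,T];X^2)$ and that
\[
\|y(t)\|_2^2+\int_{t_0}^t\big(\|y\|_3^2+\|y_t\|_1^2\big)\,dt'\le C\big(1+\|y(t_0)\|_2^2\big)\qquad(t_0<t\le T).
\]
Integration over $t_0\in(0,t)$ yields
\[
t\|y(t)\|_2^2+\int_0^tt'\big(\|y\|_3^2+\|y_t\|_1^2\big)\,dt'\le C.
\]
Now \eqref{dt} gives $\sqrt t\,y_t\in L^\infty_TL^2$. Finally, $z=\cL^{-1}\big(a^{-1}(F-y)\big)\in C((0,T];X^4)$. \qed

\subsection{Return to the original variables}

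By Lemma \ref{init}, Theorem \ref{red} applies to our data. Define
\[
\rho=\br e^r,\qquad u=\bar u+\sigma^{-1}w,\qquad\theta=\bth e^\tau,\qquad S=\bar S+c_v\big(\tau-(\gamma-1)r\big).
\]
These functions solve \eqref{sys} almost everywhere and take the prescribed initial values. We have $h=\sigma^2e^{-2\varkappa r}$, and multiplication by $e^{\lambda r}$ is bounded on $X^0,\dots,X^3$, continuously in $t$. So powers of $h$ used as weights may be replaced by the same powers of $\sigma^2$.

\smallskip\noindent\emph{Velocity.}
By \eqref{ubar}, $u$ has all the regularity of $w$. By \eqref{aux}, $M=\sigma^2\nabla u$ satisfies
\[
M\in C_TX^2\cap L^2_TX^3,\qquad M_t\in C_TL^2\cap L^2_TX^1,\qquad\sqrt t\,M_t\in L^\infty_TX^1\cap L^2_TX^2.
\]
Moreover $\sigma u_{tt}=w_{tt}$. In view of \eqref{eqv}, these facts contain Definition \ref{def}(2) and \eqref{Ru}.

\smallskip\noindent\emph{Density.}
Put $N=\D\log\rho=b+\D r$. The continuity equation, \eqref{coef} and \eqref{prod} give
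\begin{equation}\label{rt}
\begin{aligned}
\sigma^2r_t&=-W\cdot N-\tr M\in C_TX^2,\\
\sigma^2r_{tt}&=-W_t\cdot N-W\cdot\D r_t-\tr M_t\in C_TL^2\cap L^2_TX^1.
\end{aligned}
\end{equation}
Let $\lambda=\gamma-1$ or $\lambda=\delta-1$. In both cases $\mu_\lambda=\lambda\sigma^{-2}\rho^\lambda$ is $e^{\lambda r}$ times an element of $\cB$. Therefore
\begin{align*}
(\rho^\lambda)_t&=\mu_\lambda\sigma^2r_t\in C_TX^2,\\
(\rho^\lambda)_{tt}&=\mu_\lambda\sigma^2(r_{tt}+\lambda r_t^2)\in C_TL^2\cap L^2_TX^1,\\
\partial_i\partial_j\rho^\lambda&=\mu_\lambda\big(\D_iN_j+\varkappa b_iN_j+\lambda N_iN_j\big)\in C_TX^1.
\end{align*}
The first line also gives $\rho^\lambda-\rho_0^\lambda\in C_TH^2$, whence $\phi\in C_T(L^p\cap D^1)$ and $\nabla h\in C_TL^q$. This proves Definition \ref{def}(1) and \eqref{Rrho}.

\smallskip\noindent\emph{Entropy.}
We have $S-\bar S\in C_TX^3$, and so $l-\bar l\in C_TX^3$. By \eqref{rt}, property \eqref{reg2} holds for $y=r_t$, hence for $y=S_t$. Together with \eqref{eqv} and $\|\nabla(\sigma f)\|_{m-1}\le C\|f\|_m$, this gives Definition \ref{def}(3) and \eqref{RS}.

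\smallskip
The far-field condition holds because $u,S-\bar S\in H^3$ and $\phi$ is a Lipschitz function in $L^p$. Finally, $H^2$ embeds in the bounded continuous functions and the reference state is smooth. So \eqref{reg1} shows that the solution is classical for $t>0$.

\subsection{Uniqueness}

A second solution $(\rho',u',S')$ is not known to lie in the spaces $X^m$. We compare it with ours by a weak--strong estimate, in the spirit of \cite{FN}, which needs only pointwise bounds.

\smallskip\noindent\emph{Step 1.}
In either uniqueness class of Theorem \ref{main},
\begin{equation}\label{pw}
\rho'\sim\br,\qquad\theta'\sim\bth,\qquad|u'|+\sigma^2|\nabla u'|+|\nabla\log\theta'|\le C.
\end{equation}
To see this, note that Agmon's and H\"older's inequalities give the implication
\begin{equation}\label{ag}
f_t\in L^\infty_TL^2,\quad\sqrt t\,f_t\in L^2_TH^2\quad\Longrightarrow\quad f_t\in L^1_TL^\infty.
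\end{equation}
The functions $u'$ and $\nabla u'$ are bounded, by Definition \ref{def} in the first class and by \eqref{Ru} and \eqref{ag} in the second. Integrate the continuity equation along characteristics. Since $\log\br$ is Lipschitz, we get $\rho'\sim\br$, that is, $h'\sim\sigma^2$.

In both classes it follows that $S'-\bar S\in L^\infty_TH^3$ and $\nabla h'\in L^\infty_TW^{1,q}$. This gives the assertions about $\theta'$. For a regular solution, $\sigma^2\nabla u'\in L^\infty_TH^2$ by Definition \ref{def}(2). In the second class, apply \eqref{ag} to $f=\sigma^2\nabla u'$, whose initial value lies in $X^2$. This proves \eqref{pw}.

In both classes $\rho',u',\theta'\in L^\infty_TH^2_\loc$. By the equations, their time derivatives lie in $L^\infty_TL^2_\loc$.

\smallskip\noindent\emph{Step 2.}
The solution constructed above satisfies \eqref{pw} too. In addition, $\D\log\rho$ and $\D\log\theta$ are bounded, and
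\[
\Lambda(t):=1+|\sigma\dot u|_\infty+|\dot\theta/\theta|_\infty\le C(1+\|z_t\|_2)\in L^2(0,T).
\]
Put $\xi=\log(\rho'/\rho)$, $v=u'-u$, $\vartheta=\theta'-\theta$, $d_t=\partial_t+u'\cdot\nabla$, and
\[
Z^2=\xi^2+\sigma^2|v|^2+c_v\bth^{-2}\vartheta^2,\qquad Y^2=\sigma^4|\nabla v|^2+\sigma^2\bth^{-2}|\nabla\vartheta|^2.
\]
Subtracting the equations gives
\begin{equation}\label{dif}
\begin{aligned}
d_t\xi&=-\dv v-v\cdot\nabla\log\rho,\\
\rho'd_tv&=\dv\big((\theta')^\nu Q(\nabla v)+J_1\big)+f_1,\\
c_v\rho'd_t\vartheta&=\hbar\dv\big((\theta')^\nu\nabla\vartheta+J_2\big)+f_2,
\end{aligned}
\end{equation}
where
\begin{align*}
J_1&=\big((\theta')^\nu-\theta^\nu\big)Q(\nabla u)-(P'-P)\mathbb I_2,\qquad J_2=\big((\theta')^\nu-\theta^\nu\big)\nabla\theta,\\
f_1&=-(\rho'-\rho)\dot u-\rho'v\cdot\nabla u,\\
f_2&=-c_v(\rho'-\rho)\dot\theta-c_v\rho'v\cdot\nabla\theta-P'\dv u'+P\dv u+(\theta')^\nu H(\nabla u')-\theta^\nu H(\nabla u).
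\end{align*}
We have $(\theta')^\nu\sim\theta^\nu\sim\br\sigma^2$ and $\sigma^{-2}\le C\bth\le C$. The pointwise bounds therefore yield
\begin{gather*}
|d_t\xi|\le C(Y+Z),\qquad|J_1|\le C\br Z,\qquad|J_2|\le C\br\bth\sigma Z,\\
|f_1|\le C\Lambda\br\sigma^{-1}Z,\qquad|f_2|\le C\br\bth(\Lambda Z+Y).
\end{gather*}

Let $\omega=(1+|x|^2)^{-4}$. The logarithmic gradients of $\omega$, $\sigma$, $\br$ and $\bth$ are all bounded by $C\sigma^{-1}$. Multiply the equations \eqref{dif} by $\omega\rho'\xi$, $\omega\sigma^2v$ and $\omega\bth^{-2}\vartheta$ respectively, and integrate by parts. No terms arise at infinity, because $Y+Z\le C\sigma\le C(1+|x|)$. Using the continuity equation for $\rho'$, we obtain
\begin{equation}\label{en}
\frac12\frac d{dt}\int\omega\rho'Z^2+\int\omega(\theta')^\nu\big(\sigma^2H(\nabla v)+\hbar\bth^{-2}|\nabla\vartheta|^2\big)\le C\int\omega\br\,(YZ+\Lambda Z^2).
\end{equation}

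In two dimensions $H(\nabla v)\ge(\alpha+\beta)(\dv v)^2\ge0$. Hence the viscous term is at least $c\int\varpi^2H(\nabla v)$, where $\varpi=(\omega\br)^{1/2}\sigma^2$. Apply the identity
\[
\int H(\nabla f)=\alpha|\nabla f|_2^2+(\alpha+\beta)|\dv f|_2^2
\]
to $f=\varpi v\in H^1$. Since $|v||\nabla\varpi|\le C(\omega\br)^{1/2}Z$, it gives
\[
\int\varpi^2H(\nabla v)\ge\alpha\int\omega\br\sigma^4|\nabla v|^2-C\int\omega\br\,(YZ+Z^2).
\]
Thus \eqref{en} holds with its second integral replaced by $c\int\omega\br Y^2$. By Young's inequality,
\[
\frac d{dt}\int\omega\rho'Z^2\le C\Lambda(t)\int\omega\rho'Z^2.
\]
Since $Z=0$ at $t=0$, Gronwall's inequality gives $Z\equiv0$. This proves Theorem \ref{main}. \qed

\begin{remark}\label{C2}
We justify the last assertion of Remark \ref{cl}, which is not used in the proof. Let $\mathcal F=(2\alpha+\beta)\dv u-\theta^{-\nu}P$, a form of the effective viscous flux \cite{Hoff}. The momentum equation gives
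\[
\Delta\mathcal F=\dv\Big(\theta^{-\nu}\rho\dot u+\nu\big(\theta^{-\nu}P\,\mathbb I_2-Q(\nabla u)\big)\nabla\log\theta\Big).
\]
Interpolation between $u_t\in L^2_TH^2$ and $\sqrt t\,u_t\in L^2_TH^3$ gives $u_t\in L^1_TH^{5/2}$. The field under the divergence therefore lies in $L^1_TH^{5/2}_\loc$, and $\mathcal F\in L^1_TH^{7/2}_\loc\subset L^1_TC^2_\loc$. Along particle paths, $(x,\rho)$ solves
\[
\dot x=u,\qquad(2\alpha+\beta)\dot\rho=-\rho\big(\mathcal F+R\theta^{1-\nu}\rho\big).
\]
As $u,\theta,\mathcal F\in L^1_TC^2_\loc$, the flow of this system is $C^2$ in both time directions. Hence $\rho(t)\in C^2$ if and only if $\rho_0\in C^2$. For $t>0$ the same is true of $S(t)$, since $\theta(t)\in C^2$. The hypotheses allow $\rho_0\notin C^2$, because they are preserved when $\rho_0$ is multiplied by $e^f$ with $f\in H^3$ of compact support.
\end{remark}

\end{document}
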